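\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A Sharp Spectral Mapping Theorem]{A Sharp Spectral Mapping Theorem and Invariant Manifolds for Dispersive Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the spectral mapping theorem holds for a Hermitian elliptic system of order $m>0$ with constant coefficients on $\R^n$, perturbed by a continuous complex matrix potential that vanishes at infinity. It always holds if $m\ge1$. If $m<1$, it holds exactly when the eigenvalues of the full symbol become real at high frequency. Continuity of the potential can be dropped if $m>1$ or $m=n=1$, but for no first order system in two or more dimensions. No Hamiltonian structure, Morse index bound or rate of decay is assumed. For the linearized nonlinear Schr\"odinger equation we also treat potentials with no decay at all. As a consequence we obtain invariant manifolds near standing waves of Schr\"odinger and Dirac systems in every dimension.
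\end{abstract}
\maketitle

\section{Main Results}

To construct stable, unstable and center manifolds at a standing wave, one needs growth estimates for the linearized flow. What one can usually compute is the spectrum of its generator $\cA$. The two are linked by the spectral mapping property
\begin{equation}\label{SM}
\sigma(e^{t\cA})=e^{t\sigma(\cA)} .
\end{equation}
For a group it implies that the growth bound $\omega(\cA)=\lim_{t\to\infty}t^{-1}\log\|e^{t\cA}\|$ equals the spectral bound $s(\cA)=\sup\re\sigma(\cA)$. For wave equations this is not automatic. Renardy \cite{Ren} found a lower order perturbation of the wave equation on the two-dimensional torus with $s(\cA)<\omega(\cA)$.

Gesztesy, Jones, Latushkin and Stanislavova \cite{GJLS} proved \eqref{SM} for the linearized nonlinear Schr\"odinger operator
\begin{equation}\label{NLS}
\cA=\begin{bmatrix}0&-L_R\\ L_I&0\end{bmatrix},\qquad
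L_R=-\Delta-\beta+Q_1,\quad L_I=-\Delta-\beta+Q_2,
\end{equation}
with $\beta<0$ and exponentially decaying real $Q_1,Q_2$. They also treated a system describing second harmonic generation. A one-dimensional case had appeared in \cite{KS}. Georgiev and Ohta \cite{GO} extended the result to general real $2\times2$ potentials, still continuous and exponentially decaying. The broadest later result known to us is due to Lin and Zeng \cite{LZ}. They prove an exponential trichotomy for linear Hamiltonian systems whose energy has finite Morse index; see \cite{SZ} for recent nonlinear applications. In one space dimension there are further results, for instance for hyperbolic systems \cite{Lich} and for Lugiato--Lefever waves on a nonzero background \cite{Ben}.

The arguments of \cite{GJLS,GO} need a Birman--Schwinger operator that becomes small at high energy, and that of \cite{LZ} needs a finite Morse index. The Dirac equation has neither property. The same is true of \eqref{NLS} when the potentials do not decay and $L_R$ or $L_I$ has negative essential spectrum, as happens for gap solitons. In this paper we remove both requirements and find the exact range of validity of \eqref{SM} for elliptic systems with decaying potentials.

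Let $n,N\ge1$ and $D=-i\nabla$. On $L^2(\R^n;\C^N)$ we consider
\begin{equation}\label{defA}
\cA=-i\cH,\qquad \cH=P(D)+V(x),
\end{equation}
under the following standing hypotheses.
\begin{enumerate}
\item[(H1)] $P(\xi)$ is a Hermitian $N\times N$ matrix. It is continuous on $\R^n$ and $C^1$ outside a ball.
\item[(H2)] For some $m>0$, the functions $r^{-m}P(r\,\cdot)$ converge as $r\to\infty$ in $C^1$ on compact subsets of $\R^n\setminus\{0\}$. The limit $P_0(\xi)$ is invertible for all $\xi\ne0$.
\item[(H3)] $V$ is a bounded measurable complex $N\times N$ matrix function.
\end{enumerate}
The domain of $\cA$ is the Sobolev space $H^m$. As a bounded perturbation of a skew-adjoint operator, $\cA$ generates a group. The eigenvalues of $P_0$ may have both signs and may cross. Schr\"odinger systems have $m=2$, while Dirac and half-wave equations have $m=1$.

We say that a function \emph{vanishes at infinity} if the essential supremum of its norm over $|x|>R$ tends to zero as $R\to\infty$. For a continuous $V$ with this property, put
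\begin{align*}
\gamma_+&=\limsup_{|\xi|\to\infty}\ \sup\{\im\lambda:\lambda\in\sigma(P(\xi)+V(x)),\ x\in\R^n\},\\
\gamma_-&=\liminf_{|\xi|\to\infty}\ \inf\{\im\lambda:\lambda\in\sigma(P(\xi)+V(x)),\ x\in\R^n\}.
\end{align*}
Then $\gamma_-\le0\le\gamma_+$. In all statements below, $t>0$ is arbitrary.

\begin{thm}[Spectral Mapping Theorem]\label{main}
Let $V$ be continuous and vanish at infinity. Then \eqref{SM} holds if and only if
\[
m\ge1\qquad\text{or}\qquad\gamma_+=\gamma_-=0 .
\]
If $m<1$, then $\omega(\cA)=\max\{s(\cA),\gamma_+\}$.
\end{thm}

For example, if $N=1$ and $m<1$, then \eqref{SM} holds exactly when $V$ is real. The threshold reflects the group velocity, which has size $|\xi|^{m-1}$. For $m\ge1$ a high frequency wave leaves a bounded region in bounded time. For $m<1$ it stays there arbitrarily long and is amplified.

In fact only a part of $V$ has to decay. Let $E_+$ (respectively $E_-$) be the subspace of $\C^N$ spanned by all eigenvectors with positive (respectively negative) eigenvalue of all the matrices $P_0(\xi)$, $\xi\neq 0$. Define
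\[
d_V(x)=\max\{|\im\langle V(x)e,e\rangle|:\ e\in E_+\cup E_-,\ |e|\le1\},
\]
and let $\T$ be the unit circle.

\begin{thm}\label{rough}
Assume one of the following:
\begin{enumerate}
\item[(a)] $d_V=0$ almost everywhere;
\item[(b)] $m>1$ and $d_V$ vanishes at infinity;
\item[(c)] $m=1$, $d_V$ vanishes at infinity, and either $V$ is continuous or $n=1$.
\end{enumerate}
Then
\begin{equation}\label{SMoff}
\sigma(e^{t\cA})\setminus\T=e^{t\sigma(\cA)}\setminus\T .
\end{equation}
If in addition $V$ vanishes at infinity, then \eqref{SM} holds, and for each $a>0$ the spectrum of $\cA$ in $|\re\lambda|\ge a$ consists of finitely many eigenvalues of finite algebraic multiplicity.
\end{thm}

The operator \eqref{NLS} has $d_V=0$ whatever the real potentials are. For it we can also describe the spectrum on $\T$ without any decay.

\begin{thm}\label{nodecay}
Let $\cA$ be given by \eqref{NLS}, with any $\beta\in\R$ and any real $Q_1,Q_2\in L^\infty(\R^n)$. Then \eqref{SMoff} holds, and $\sigma(e^{t\cA})$ is the closure of $e^{t\sigma(\cA)}$.
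\end{thm}

This covers periodic and quasiperiodic waves, gap solitons and waves on a nonzero background. The closure can be omitted whenever $\sigma(\cA)$ contains a half-line of the imaginary axis, as it does in \cite{GJLS}.

The restrictions in Theorem~\ref{rough} on the order and on the continuity of $V$ are needed for every symbol $P$. Without them, even the equality of the two bounds fails.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(a)] If $m<1$, then for each $b>0$ there is a Schwartz potential with $\|V\|_\infty=b$ such that $\sigma(\cA)\subset i\R$ and $\omega(\cA)=b$.
\item[(b)] If $m=1$ and $n\ge2$, there is a bounded potential, continuous off one straight line and decaying faster than every power of $|x|$, such that $\sigma(\cA)\subset i\R$ and $\omega(\cA)>0$.
\end{enumerate}
\end{thm}

Thus, for a given $P$, property \eqref{SM} holds for all continuous potentials vanishing at infinity if and only if $m\ge1$. It holds for all bounded measurable potentials vanishing at infinity if and only if $m>1$ or $m=n=1$.

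We turn to the nonlinear problem, written as a real system
\begin{equation}\label{nonlin}
u_t=-iP(D)u+F(x,u),\qquad u(x,t)\in\R^N .
\end{equation}
We assume:
\begin{enumerate}
\item[(H4)] $\overline{P(-\xi)}=-P(\xi)$. The function $F$ is smooth, and each of its derivatives is bounded when $u$ ranges over a bounded set.
\item[(H5)] $u_*\in\bigcap_r H^r$ is a steady state of \eqref{nonlin}, and $V(x)=iF_u(x,u_*(x))$ vanishes at infinity.
\end{enumerate}

\begin{thm}\label{manifolds}
Assume {\rm(H1)--(H5)}, and suppose that $m\ge1$ or $d_V=0$. Let $p>n/2$ be an integer. Choose $0<a<b$ so that no eigenvalue of $\cA$ satisfies $a\le|\re\lambda|\le b$; this is possible with $b$ arbitrarily small. Then there is an invariant splitting
\[
H^p(\R^n;\R^N)=X^+\oplus X^0\oplus X^- ,
\]
where $X^\pm$ are the finite-dimensional spectral subspaces for $\pm\re\lambda>b$. Near $u_*$, equation \eqref{nonlin} has locally invariant Lipschitz manifolds $\cM^+,\cM^0,\cM^-$, tangent at $u_*$ to these spaces. Solutions on $\cM^\pm$ tend to $u_*$ exponentially as $t\to\mp\infty$. Every solution that stays sufficiently close to $u_*$ for all $t\in\R$ lies in $\cM^0$.
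\end{thm}

If $\cA$ has finitely many eigenvalues off $i\R$ and $b$ is small, these are the unstable, center and stable manifolds. We do not claim such finiteness in general. Nor do we obtain the polynomial bound on the center space that \cite{LZ} gives when the Morse index is finite.

Several ingredients of the proofs are known. As in \cite{KS,GJLS}, we start from the Gearhart--Pr\"uss theorem. For $m>1$ we use a form of local smoothing, cf.\ \cite{CS}. The relation between high frequency growth and transport along rays is studied in \cite{KT}. The estimate closest to our case $m=1$ is the high energy limiting absorption principle of Erdo\u{g}an, Goldberg and Green \cite{EGG} for self-adjoint Dirac operators with continuous short range potentials. It also exploits forward propagation, through the explicit resolvent kernel. We use instead a positive commutator argument with a monotone weight, which needs no kernel, no rate of decay and no constant multiplicity. The resolvent bound behind Theorem~\ref{nodecay} is known in Krein space theory \cite{BPT}; we include a direct proof. Our counterexamples use potentials with one-sided Fourier support, an idea found in \cite{Gas,Ren}. The second one also uses the one-soliton eigenfunction of Zakharov and Shabat \cite{ZS}.

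Section~\ref{S2} states the lemmas and derives Theorems~\ref{main} and~\ref{rough} from them. The lemmas are proved in Section~\ref{S3}, and Theorem~\ref{sharp} in Section~\ref{S4}. Section~\ref{S5} contains the proofs of Theorems~\ref{nodecay} and~\ref{manifolds}, and examples.

\section{Basic lemmas}\label{S2}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for norms and scalar products in $\C^N$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for those in $L^2$. Scalar products are linear in the first argument. We put $B_R=\{|x|\le R\}$ and fix $M>0$ with $\|V\|_\infty\le M$.

By (H2), $P_0$ is $C^1$ and homogeneous of degree $m$, so $\xi\cdot\nabla P_0=mP_0$. As $r\to\infty$, uniformly in $|\theta|=1$,
\begin{equation}\label{asym}
P(r\theta)=r^m(P_0(\theta)+o(1)),\qquad
(\nabla P)(r\theta)=r^{m-1}(\nabla P_0(\theta)+o(1)).
\end{equation}
Let $\mu_0>0$ be the least modulus of an eigenvalue of $P_0$ on the unit sphere. If $m\le1$, a smooth cutoff gives a Hermitian decomposition
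\begin{equation}\label{split}
P=P^\sharp+P^\flat,\qquad P^\sharp\in C^1,\quad\nabla P^\sharp\in L^\infty,\quad P^\flat\in C_c .
\end{equation}

\begin{thm}[Gearhart \cite{Ge}, Pr\"uss \cite{Pr}]\label{GP}
Let $\cA$ generate a strongly continuous semigroup on a Hilbert space. Then $e^{t\lambda}\notin\sigma(e^{t\cA})$ if and only if all points $\lambda+2\pi ik/t$, $k\in\mathbb Z$, lie in the resolvent set of $\cA$ and the resolvent is uniformly bounded on them.
\end{thm}

Let $S(\cH)$ be the set of $a\in\R$ for which there are $u_k\in H^m$ and $\tau_k\in\R$ with
\begin{equation}\label{sing}
\|u_k\|=1,\qquad|\tau_k|\to\infty,\qquad\|(\cH-\tau_k-ia)u_k\|\to0 .
\end{equation}
The first two lemmas reduce our problem to finding this set.

\begin{lem}\label{circle}
If $a\in S(\cH)$, then $\sigma(e^{t\cA})$ meets the circle $e^{ta}\T$. If $a\notin S(\cH)$ and $-a\notin S(\cH^*)$, then $(\cH-\tau-ia)^{-1}$ exists and is uniformly bounded for large real $|\tau|$, and the two sides of \eqref{SM} agree on that circle.
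\end{lem}

\begin{lem}\label{weyl}
If $V$ vanishes at infinity, then $\sigma(\cH)\setminus\R$ consists of isolated eigenvalues of finite algebraic multiplicity, and $\sigma(\cH)$ contains a real half-line. In particular, both sides of \eqref{SM} contain $\T$.
\end{lem}

The next lemma locates the mass of a sequence \eqref{sing}.

\begin{lem}\label{mass}
If \eqref{sing} holds and $\tau_k\to+\infty$, then $|a|\le\liminf\int d_V|u_k|^2\,dx$.
\end{lem}

The remaining three statements depend on the order. Put
\[
R_\tau(\xi)=(P(\xi)-\tau-i)^{-1},\qquad\tau\in\R .
\]

\begin{lem}\label{shell}
\begin{enumerate}
\item[(a)] If $m>1$, then $\|1_{B_\ell}R_\tau(D)\|\to0$ as $|\tau|\to\infty$, for each $\ell$.
\item[(b)] If $m=n=1$, then $R_\tau(D):L^2\to L^\infty$ is bounded uniformly in $\tau$.
\end{enumerate}
\end{lem}

\begin{prop}\label{transport}
Let $m=1$ and $a\ne0$. Let $W$ be a continuous potential vanishing at infinity, with $\|W\|_\infty\le M$ and $d_W\le|a|/2$ outside $B_\ell$. If $u_k\in H^1$, $\|u_k\|=1$ and $\tau_k\to+\infty$, then
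\[
\liminf\|(P(D)+W-\tau_k-ia)u_k\|\ge\tfrac12|a|\,e^{-4M\ell/\mu_0}.
\]
\end{prop}

It will matter that this bound does not depend on the modulus of continuity of $W$.

\begin{lem}\label{slow}
Let $m<1$, and let $V$ be continuous and vanish at infinity. Then
\[
(\gamma_-,\gamma_+)\setminus\{0\}\subset S(\cH)\subset[\gamma_-,\gamma_+].
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{rough}]
We first show that $S(\cH)\subset\{0\}$. Suppose that \eqref{sing} holds with $a\ne0$. Replacing $(P,V,a)$ by $(-P,-V,-a)$ does not change $d_V$. After passing to a subsequence we may therefore assume $\tau_k\to+\infty$. In case (a), Lemma~\ref{mass} already gives a contradiction.

In the other cases choose $\ell\ge1$ with $d_V\le|a|/2$ almost everywhere outside $B_\ell$. Since $d_V\le M$, Lemma~\ref{mass} gives
\begin{equation}\label{local}
\liminf\|1_{B_\ell}u_k\|\ge c_0:=(|a|/2M)^{1/2}.
\end{equation}
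By \eqref{sing}, $u_k=R_{\tau_k}(D)f_k$ with $f_k$ bounded in $L^2$. In case (b), \eqref{local} thus contradicts Lemma~\ref{shell}(a).

Consider case (c). Since $P^\flat R_{\tau_k}\to0$ uniformly, we have $P^\flat(D)u_k\to0$. Hence we may assume $P=P^\sharp$. For a Schwartz function $\phi(x)=\int e^{i\eta\cdot x}\tilde\phi(\eta)\,d\eta$ and a Lipschitz symbol $g$, one of which is scalar, we have
\begin{equation}\label{comm}
[g(D),\phi]=\int\tilde\phi(\eta)e^{i\eta\cdot x}\big(g(D+\eta)-g(D)\big)\,d\eta .
\end{equation}
Take a smooth $\chi$ supported in $B_2$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For $R\ge\ell$ put $\chi_R(x)=\chi(x/R)$. By \eqref{comm}, $\|[P(D),\chi_R]\|\le C/R$.

Let $W$ be the convolution of $1_{B_{3R}}V$ with a nonnegative mollifier of radius $\varepsilon<1$. Then $W\in C_c^\infty$ and $\|W\|_\infty\le M$. Since $d_V(x)$ is a seminorm of the matrix $V(x)$, we also have $d_W\le|a|/2$ outside $B_{\ell+1}$. Apply Proposition~\ref{transport} to $\chi_Ru_k/\|\chi_Ru_k\|$ and use \eqref{sing} and \eqref{local}. This gives
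\begin{equation}\label{contra}
\tfrac12c_0|a|\,e^{-4M(\ell+1)/\mu_0}\le\frac CR+\sup_k\|(W-V)\chi_Ru_k\| .
\end{equation}
For fixed $R$, the last term tends to zero with $\varepsilon$. Indeed, if $V$ is continuous, then $W\to V$ uniformly on $B_{2R}$. If $n=1$, then $W\to V$ in $L^2(B_{2R})$, and $u_k$ is bounded in $L^\infty$ by Lemma~\ref{shell}(b). Letting $\varepsilon\to0$ and then $R\to\infty$ contradicts \eqref{contra}.

So $S(\cH)\subset\{0\}$. The same holds for $\cH^*=P(D)+V^*$, since $d_{V^*}=d_V$. Lemma~\ref{circle} now gives \eqref{SMoff}.

If $V$ vanishes at infinity, Lemma~\ref{weyl} gives \eqref{SM}. Suppose that $\cH$ had infinitely many eigenvalues $z_k$ with $|\im z_k|\ge a>0$. They satisfy $|\im z_k|\le M$, so $|\re z_k|\to\infty$ by Lemma~\ref{weyl}. A limit point of $\im z_k$ would then be a nonzero element of $S(\cH)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
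For $m\ge1$, apply Theorem~\ref{rough}. Let $m<1$. Passing to $V^*$ replaces $\gamma_\pm$ by $-\gamma_\mp$. By Lemmas~\ref{circle} and~\ref{slow}, the two sides of \eqref{SM} therefore agree on $e^{ta}\T$ for every $a\notin[\gamma_-,\gamma_+]$. If $\gamma_\pm=0$, Lemma~\ref{weyl} completes the proof of \eqref{SM}.

Otherwise $\sigma(e^{t\cA})$ meets the uncountably many circles $e^{ta}\T$ with $a\in(\gamma_-,\gamma_+)$. The set $e^{t\sigma(\cA)}\setminus\T$ is countable by Lemma~\ref{weyl}, so \eqref{SM} fails. The formula for $\omega(\cA)$ follows from the same statements about circles, because $e^{t\omega(\cA)}$ is the spectral radius of $e^{t\cA}$ and $\omega(\cA)\ge s(\cA)\ge0$.
\end{proof}

\section{Proofs}\label{S3}

We shall use the following fact from first order perturbation theory \cite[Theorem~II.5.4]{Kato}.
\begin{enumerate}
\item[(F)] Let $B(s)=B+sB'+o(s)$ be Hermitian matrices, and let $\Pi$ be the eigenprojection of $B$ for an eigenvalue $\lambda$. Then the eigenvalues of $B(s)$ near $\lambda$ are $\lambda+s\nu_j+o(s)$, where the $\nu_j$ are the eigenvalues of $\Pi B'\Pi$ on the range of $\Pi$.
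\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{circle}]
Let \eqref{sing} hold and put $z_k=\tau_k+ia$. By Duhamel's formula, $(e^{t\cA}-e^{-itz_k})u_k\to0$. Hence every limit point of $e^{-itz_k}$ lies in $\sigma(e^{t\cA})\cap e^{ta}\T$.

Under the second hypothesis, $\cH-\tau-ia$ and its adjoint are bounded below uniformly for large $|\tau|$. This gives the resolvent bound. If $\re\lambda=a$ and $e^{t\lambda}\notin e^{t\sigma(\cA)}$, all points $\lambda+2\pi ik/t$ lie in the resolvent set, and the bound applies to all but finitely many of them. By Theorem~\ref{GP}, $e^{t\lambda}\notin\sigma(e^{t\cA})$. The inclusion $e^{t\sigma(\cA)}\subset\sigma(e^{t\cA})$ is also part of Theorem~\ref{GP}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weyl}]
For $z\notin\R$, both $V$ and $(P-z)^{-1}$ are bounded and vanish at infinity. So $V(P(D)-z)^{-1}$ is a norm limit of Hilbert--Schmidt operators. Its norm is less than one for $|\im z|>M$. The analytic Fredholm theorem, applied in each half-plane, gives the first claim.

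Let $P(\xi)e=\tau e$ with $|e|=1$, and put $u=e^{i\xi\cdot x}\chi(x-y)e$ with $\|\chi\|=1$. Then $\|(\cH-\tau)u\|$ is arbitrarily small if first $\hat\chi$ is supported close to $0$ and then $|y|$ is large. So $\tau\in\sigma(\cH)$. The largest eigenvalue of $P(\xi)$ is continuous and unbounded in modulus, so its values cover a half-line.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mass}]
Let $\Pi$ be the orthogonal projection of $\C^N$ onto $E_+$. We claim that
\begin{equation}\label{polar}
\sup_\xi|(1-\Pi)R_\tau(\xi)|\to0\qquad\text{as }\tau\to+\infty .
\end{equation}
If not, there are $s_j\to+\infty$, points $\xi_j$ and vectors $e_j$ with $|e_j|\le1$, $|(1-\Pi)e_j|\ge c>0$ and $(P(\xi_j)-s_j)e_j$ bounded. Then $|\xi_j|\to\infty$, and $s_j/|\xi_j|^m$ is bounded. Along a subsequence,
\[
\xi_j/|\xi_j|\to\theta,\qquad s_j/|\xi_j|^m\to\mu\ge0,\qquad e_j\to e\notin E_+ .
\]
By \eqref{asym}, $P_0(\theta)e=\mu e$. Since $P_0(\theta)$ is invertible, $\mu>0$. So $e\in E_+$, a contradiction.

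As $u_k=R_{\tau_k}(D)f_k$ with $f_k$ bounded, \eqref{polar} gives $(1-\Pi)u_k\to0$. Taking the imaginary part of $((\cH-\tau_k-ia)u_k,u_k)$, we find
\[
a=\im(V\Pi u_k,\Pi u_k)+o(1).
\]
The first term on the right has modulus at most $\int d_V|u_k|^2dx$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{shell}]
Let $\lambda_1(r)\le\dots\le\lambda_N(r)$ be the eigenvalues of $P(r\theta)$, $|\theta|=1$. They are locally Lipschitz for large $r$. By \eqref{asym} and Euler's identity,
\[
\partial_rP(r\theta)=\frac mrP(r\theta)+o(r^{m-1}).
\]
By (F), $\lambda_j'=m\lambda_j/r+o(r^{m-1})$ almost everywhere, uniformly in $\theta$. Also $|\lambda_j|\ge\mu_0r^m/2$ for large $r$. So there are $r_0\ge1$ and $c>0$ such that each $\lambda_j$ is monotone on $[r_0,\infty)$, with $|\lambda_j'|\ge cr^{m-1}$. For $m\ge1$ and $\rho\ge r_0$, a change of variables gives
\begin{equation}\label{ray}
\int_\rho^\infty|R_\tau(r\theta)|^2dr\le\sum_j\int_\rho^\infty\frac{dr}{1+(\lambda_j(r)-\tau)^2}\le C\rho^{1-m}.
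\end{equation}
If $m=n=1$, then \eqref{ray} and $|R_\tau|\le1$ bound $R_\tau$ in $L^2(\R)$. Part (b) follows by the Cauchy--Schwarz inequality.

Let $m>1$. Put $\Theta(\tau)=\sup_K\int_K|R_\tau|^2d\xi$, where $K$ runs over the unit lattice cubes. A cube at distance $\rho\ge r_0$ from the origin subtends a solid angle at most $C\rho^{1-n}$, and $r^{n-1}\le C\rho^{n-1}$ on it. By \eqref{ray} its integral is at most $C\rho^{1-m}$, for all $\tau$. On bounded sets, $R_\tau\to0$ uniformly as $|\tau|\to\infty$. Hence $\Theta(\tau)\to0$.

Choose a scalar Schwartz function $\phi$ with $|\phi|\ge1$ on $B_\ell$ and $\hat\phi$ compactly supported. For $f\in L^2$ put $f_K=1_K(D)f$. The Fourier supports of the functions $\phi R_\tau(D)f_K$ have bounded overlap. Therefore
\[
\|\phi R_\tau(D)f\|^2\le C\sum_K\|\phi\|^2\|R_\tau(D)f_K\|_\infty^2\le C'\Theta(\tau)\|f\|^2 .
\]
This proves (a).
\end{proof}

For $m\le1$ we first reduce to a frequency window of fixed size.

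\begin{lem}\label{window}
Let $W$ be a continuous potential vanishing at infinity, and let $\delta>0$. There is $\rho>0$ with the following property. For each $z\in\C$ and each $u\in H^m$ with $\|u\|=1$, there are $\zeta\in\R^n$ and $v$ with $\|v\|=1$, $\hat v$ supported in $B_\rho$, and
\[
\|(P(\zeta+D)+W-z)v\|\le\|(P(D)+W-z)u\|+\delta .
\]
\end{lem}

\begin{proof}
Take a real smooth $\psi$ supported in $B_1$ with $\int\psi^2=1$, and put $\psi_\zeta(\xi)=\rho^{-n/2}\psi((\xi-\zeta)/\rho)$. For a family $g_\zeta$ in $L^2$ write $\|g_\zeta\|_*^2=\int\|g_\zeta\|^2d\zeta$. Then $\|\psi_\zeta(D)f\|_*=\|f\|$ for all $f$, and
\[
\int|\psi_\zeta(\xi+\eta)-\psi_\zeta(\xi)|^2d\zeta\le C|\eta|^2\rho^{-2}.
\]
Choose $W_1\in C_c^\infty$ with $\|W-W_1\|_\infty\le\delta/4$. By \eqref{comm} and Minkowski's inequality,
\[
\|[\psi_\zeta(D),W]u\|_*\le2\|W-W_1\|_\infty+C(W_1)/\rho\le\delta
\]
if $\rho$ is large. With $\varepsilon=\|(P(D)+W-z)u\|$, it follows that
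\[
\|(P(D)+W-z)\psi_\zeta(D)u\|_*\le(\varepsilon+\delta)\|\psi_\zeta(D)u\|_* .
\]
Hence the same inequality holds in the $L^2$ norm for some $\zeta$ with $\psi_\zeta(D)u\ne0$. Normalize $e^{-i\zeta\cdot x}\psi_\zeta(D)u$ to obtain $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transport}]
We may assume that the norms in the statement converge to a finite limit $\varepsilon$. Fix $\delta>0$, and let $\zeta_k,v_k$ be given by Lemma~\ref{window}. Since $\tau_k\to\infty$ and $P$ is locally bounded, $|\zeta_k|\to\infty$. Pass to a subsequence with $\zeta_k/|\zeta_k|\to\theta$, and put $A_j=\partial_jP_0(\theta)$. By \eqref{asym},
\[
P(\zeta_k+\eta)=P(\zeta_k)+\sum_jA_j\eta_j+o(1)
\]
uniformly for $|\eta|\le\rho$. Thus
\begin{equation}\label{fk}
f_k:=\Big(P(\zeta_k)-\tau_k+\sum_jA_jD_j+W-ia\Big)v_k
\quad\text{satisfies}\quad\limsup\|f_k\|\le\varepsilon+\delta .
\end{equation}
In particular $(P(\zeta_k)-\tau_k)v_k$ is bounded in $L^2$, so $\tau_k/|\zeta_k|$ is bounded. Along a further subsequence it tends to some $\mu\ge0$. Division by $|\zeta_k|$ gives
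\begin{equation}\label{eig}
\|(P_0(\theta)-\mu)v_k\|\to0 .
\end{equation}
So $\mu$ is an eigenvalue of $P_0(\theta)$, and $\mu\ge\mu_0$. Moreover, the component of $v_k$ orthogonal to $E_+$ tends to zero in $L^2$.

Define the weight
\[
w(x)=h(\theta\cdot x),\qquad
h(y)=\exp\Big(-\sgn(a)\frac{2M}{\mu}\int_0^y1_{[-\ell,\ell]}(s)\,ds\Big).
\]
The matrix $P(\zeta_k)-\tau_k$ is Hermitian and commutes with $w$. The $A_j$ are Hermitian, and $\sum\theta_jA_j=P_0(\theta)$ by Euler's identity. Integration by parts therefore yields
\begin{align*}
\im(f_k,wv_k)={}&\frac12\int h'(\theta\cdot x)\langle P_0(\theta)v_k,v_k\rangle\,dx\\
&+\int w\,\big(\im\langle Wv_k,v_k\rangle-a|v_k|^2\big)\,dx .
\end{align*}
By \eqref{eig}, we may replace $P_0(\theta)$ by $\mu$ with an error $o(1)$. Multiplying by $-\sgn(a)$, we obtain
\begin{align*}
\|f_k\|\max w&\ge\int w\,\big(M1_{\{|\theta\cdot x|\le\ell\}}+|a|-d_W\big)|v_k|^2dx-o(1)\\
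&\ge\tfrac12|a|\min w-o(1).
\end{align*}
Since $\max w/\min w\le e^{4M\ell/\mu_0}$ and $\delta$ is arbitrary, \eqref{fk} gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{slow}]
By \eqref{asym}, $P(\xi+\eta)-P(\xi)\to0$ as $|\xi|\to\infty$, locally uniformly in $\eta$. By \eqref{split}, this difference is bounded by $C(1+|\eta|)$.

Suppose that $a\in S(\cH)$ has distance $2\varepsilon>0$ from $[\gamma_-,\gamma_+]$. Bring $P(\xi)+V(x)$ to upper triangular form by a unitary matrix. The entries above the diagonal are entries of a unitary conjugate of $V(x)-V(x)^*$. So the strictly upper triangular part has norm at most $2NM$. For large $|\xi|$, the diagonal entries have distance at least $\varepsilon$ from $\R+ia$. A finite Neumann series then gives, for all $x$ and all real $\tau$,
\[
|(P(\xi)+V(x)-\tau-ia)^{-1}|\le K:=\sum_{j=0}^{N-1}(2NM)^j\varepsilon^{-j-1}.
\]
Apply Lemma~\ref{window} to \eqref{sing} with $\delta<1/K$. As before $|\zeta_k|\to\infty$, and hence
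\[
\limsup\|(P(\zeta_k)+V-\tau_k-ia)v_k\|\le\delta .
\]
This contradicts the matrix bound and proves the second inclusion.

Now let $0<a<\gamma_+$; the case $\gamma_-<a<0$ is symmetric. There are $|\xi_k|\to\infty$ such that the continuous function
\[
x\mapsto\max\im\sigma(P(\xi_k)+V(x))
\]
exceeds $a$ somewhere. It is at most $|V(x)|$, so it equals $a$ at some point $x_k$. Let $e_k$ be a unit eigenvector of $P(\xi_k)+V(x_k)$ with eigenvalue $\tau_k+ia$. By \eqref{asym}, $|\tau_k|\to\infty$. Take a smooth $\chi$ supported in $B_\delta$ with $\|\chi\|=1$, and put $u_k=e^{i\xi_k\cdot x}\chi(x-x_k)e_k$. Dominated convergence gives $(P(D)-P(\xi_k))u_k\to0$. Therefore
\[
\limsup\|(\cH-\tau_k-ia)u_k\|\le\sup_{|x-y|\le\delta}|V(x)-V(y)| .
\]
The right side tends to zero with $\delta$, and a diagonal sequence shows that $a\in S(\cH)$.
\end{proof}

\section{Counterexamples}\label{S4}

Let $\Lambda_s$ be the Fourier projection onto $\{\xi_n<s\}$. Call $V$ \emph{one-sided} if $\Lambda_sV=\Lambda_sV\Lambda_{s-1}$ for all $s\in\R$. This holds for $V=gU$ if $U$ is bounded and independent of $x_n$, and $g(x)=\int e^{i\eta\cdot x}d\nu(\eta)$ for a finite complex measure $\nu$ on $\{\eta_n\ge1\}$. The property is preserved by sums and by bounded pointwise limits.

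\begin{lem}\label{oneside}
If $V$ is one-sided and vanishes at infinity, then $\sigma(\cH)\subset\R$.
\end{lem}

\begin{proof}
By Lemma~\ref{weyl}, it suffices to exclude nonreal eigenvalues. If $\cH u=zu$ with $z\notin\R$, then
\begin{equation}\label{tri}
\Lambda_su=-\Lambda_s(P(D)-z)^{-1}V\Lambda_{s-1}u .
\end{equation}
For $s$ sufficiently negative, $\|\Lambda_s(P(D)-z)^{-1}\|\le1/(2M)$. Then $\|\Lambda_su\|\le\frac12\|\Lambda_su\|$, so $\Lambda_su=0$. By \eqref{tri} and induction, $\Lambda_{s+j}u=0$ for all $j\ge0$. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Take $\phi$ with $0\le\hat\phi\in C_c^\infty(\{\xi_n>1\})$ and $\phi(0)=1$. Then $|\phi|\le1$. The potential $V=ib\phi I$ is one-sided and has $\gamma_+=b$. Apply Lemma~\ref{oneside} and Theorem~\ref{main}.
\end{proof}

For part (b), we place rapidly oscillating gratings in a sequence of thin tubes that shrink to a line. Each grating traps and amplifies a pair of waves traveling in opposite directions.

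\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Since $n\ge2$, the number of positive eigenvalues of $P_0(\xi)$ does not depend on $\xi\ne0$. We may assume that it is not zero. Otherwise we carry out the construction for $-P$ and then replace $\cH$ by $-\cH^*$, which replaces the group by its adjoint.

\emph{Step 1: two opposite velocities.} The set
\[
\Sigma=\{\xi\ne0:1\in\sigma(P_0(\xi))\}
\]
is compact and meets every ray from the origin. Choose $\xi^+,\xi^-\in\Sigma$ at maximal distance. Rotate the coordinates so that $\xi^+-\xi^-$ is a positive multiple of the first basis vector $\mathbf e_1$. Then
\begin{equation}\label{slab}
\Sigma\subset\{\xi_1^-\le\xi_1\le\xi_1^+\},\qquad\xi_1^-<0<\xi_1^+ .
\end{equation}
Put $c_\pm=1/\xi_1^\pm$, and let $\Pi_\pm$ be the orthogonal projection onto $\ker(P_0(\xi^\pm)-1)$.

If $\lambda$ is a positive eigenvalue of $P_0(\xi)$, then $\xi/\lambda\in\Sigma$, so $\lambda\ge c_\pm\xi_1$ by \eqref{slab}. Apply this at $\xi=\xi^\pm+s\eta$ to the eigenvalues $1+s\nu_j+o(s)$ given by (F). We get $s\nu_j+o(s)\ge sc_\pm\eta_1$ for both signs of $s$. Hence every $\nu_j$ equals $c_\pm\eta_1$, that is,
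\begin{equation}\label{vel}
\Pi_\pm\,(\eta\cdot\nabla P_0(\xi^\pm))\,\Pi_\pm=c_\pm\eta_1\Pi_\pm,\qquad\eta\in\R^n .
\end{equation}

In particular, one of the ordered eigenvalues of $P_0(\xi^\pm+s\mathbf e_1)$ equals $1+c_\pm s+o(s)$. The corresponding eigenvalue of $\tau^{-1}P(\tau(\xi^\pm+s\mathbf e_1))$ is continuous in $s$ and converges to it as $\tau\to+\infty$. By the intermediate value theorem, for large $\tau$ there are $s_\pm(\tau)\to0$ and unit vectors $e^\pm=e^\pm(\tau)$ such that
\[
P(\zeta^\pm)e^\pm=\tau e^\pm,\qquad\zeta^\pm=\tau(\xi^\pm+s_\pm(\tau)\mathbf e_1).
\]
Note that $\zeta^+-\zeta^-$ is parallel to $\mathbf e_1$. Division by $\tau$ shows that $(1-\Pi_\pm)e^\pm\to0$.

\emph{Step 2: the free resolvent.} Put
\[
h_\pm=|\xi_1^\pm|,\qquad a=(h_++h_-)^{-1},\qquad G_\tau(\xi)=(P(\xi)-\tau-ia)^{-1}.
\]
Then $|G_\tau|\le1/a$. All limits in Steps 2 and 3 are taken as $\tau\to+\infty$.

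If $\zeta/\tau\to\xi\ne0$, then $\tau^{-1}G_\tau(\zeta)^{-1}\to P_0(\xi)-1$, and hence
\begin{equation}\label{off}
G_\tau(\zeta)(P_0(\xi)-1)\to0 .
\end{equation}
Fix $\eta\in\R^n$. By \eqref{off}, $G_\tau(\zeta^\pm+\eta)(1-\Pi_\pm)\to0$. By \eqref{slab}, $2\xi^\pm-\xi^\mp\notin\Sigma\cup\{0\}$, so \eqref{off} also gives $G_\tau(2\zeta^\pm-\zeta^\mp+\eta)\to0$. Next, (H2) and \eqref{vel} give
\[
(P(\zeta^\pm+\eta)-\tau-ia)e^\pm=(c_\pm\eta_1-ia)e^\pm+(1-\Pi_\pm)y^\pm+o(1)
\]
with bounded vectors $y^\pm$. Applying $G_\tau(\zeta^\pm+\eta)$, we find
\[
G_\tau(\zeta^\pm+\eta)e^\pm=(c_\pm\eta_1-ia)^{-1}e^\pm+o(1).
\]
By Plancherel's theorem and dominated convergence, every scalar $f\in L^2(\R^n)$ therefore satisfies
\begin{equation}\label{limits}
\begin{split}
G_\tau(D)\big(e^{i\zeta^\pm\cdot x}fe^\pm\big)&=e^{i\zeta^\pm\cdot x}\big((c_\pm D_1-ia)^{-1}f\big)e^\pm+o(1),\\
G_\tau(D)\big(e^{i(2\zeta^\pm-\zeta^\mp)\cdot x}fe^\pm\big)&=o(1),
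\end{split}
\end{equation}
with errors measured in $L^2$.

\emph{Step 3: one grating.} Put $b=(h_+h_-)^{-1/2}$ and
\[
\chi_+(y)=\sqrt{h_+}\,e^{ah_-y}\sech y,\qquad
\chi_-(y)=\sqrt{h_-}\,e^{-ah_+y}\sech y .
\]
Since $ah_++ah_-=1$, these are Schwartz functions. Using $1\mp\tanh y=e^{\mp y}\sech y$, one checks that $c_\pm\chi_\pm'+a\chi_\pm=b\sech(y)\chi_\mp$. Equivalently,
\begin{equation}\label{ZS}
(c_\pm D_1-ia)\chi_\pm(x_1)=-ib\sech(x_1)\chi_\mp(x_1).
\end{equation}
Define a matrix function $U_\tau$ by
\[
U_\tau(x)y=ib\sech(x_1)\sum_\pm e^{i(\zeta^\pm-\zeta^\mp)\cdot x}\langle y,e^\mp\rangle e^\pm,\qquad y\in\C^N .
\]
It depends only on $x_1$, and $|U_\tau|\le2b\sech x_1$. Write $x=(x_1,x')$. For a fixed $\varphi\in L^2(\R^{n-1})$ of norm one, put
\[
w_\tau=\varphi(x')\sum_\pm e^{i\zeta^\pm\cdot x}\chi_\pm(x_1)e^\pm .
\]
Then
\[
U_\tau w_\tau=ib\sech(x_1)\varphi\sum_\pm\Big(e^{i\zeta^\pm\cdot x}\chi_\mp+\langle e^\pm,e^\mp\rangle e^{i(2\zeta^\pm-\zeta^\mp)\cdot x}\chi_\pm\Big)e^\pm .
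\]
By \eqref{limits}, \eqref{ZS} and the Riemann--Lebesgue lemma,
\begin{equation}\label{quasi}
\|G_\tau(D)U_\tau w_\tau+w_\tau\|\to0,\qquad
\|w_\tau\|^2\to\|\chi_+\|^2+\|\chi_-\|^2>0 .
\end{equation}

\emph{Step 4: infinitely many gratings.} Choose a nonzero function $g$ on $\R^{n-1}$ whose Fourier transform lies in $C_c^\infty(\{\eta_n>1\})$ and has integral zero. Then $g(0)=0$. Normalize $g$ so that $g(y_0)=1$ at some $y_0\ne0$. Put $q_j=2^{j^2}$, $j\ge1$. For each $k\ge1$ we have $|g(y)|\le C_k\min\{|y|,|y|^{-k}\}$. Hence
\begin{equation}\label{sum}
\sum_j|g(q_jx')|\le C_k'(1+|x'|)^{-k},
\end{equation}
and the series converges locally uniformly for $x'\ne0$. For $l\ne j$, the ratios $q_l/q_j$ are distinct powers of two whose exponents have modulus at least $2j-1$. So on the balls
\[
\Omega_j=\{x':|q_jx'-y_0|\le|y_0|/(2j)\}
\]
we have
\begin{equation}\label{peak}
\sup_{\Omega_j}\Big(|g(q_jx')-1|+\sum_{l\ne j}|g(q_lx')|\Big)\to0\qquad\text{as }j\to\infty .
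\end{equation}

For each $j$, apply Step 3 with $\varphi$ the normalized indicator function of $\Omega_j$. Choose $\tau_j\ge j$ so large that both quantities in \eqref{quasi} are within $1/j$ of their limits. Call the resulting functions $U_j$ and $w_j$, and set
\[
V(x)=\sum_jg(q_jx')U_j(x_1),\qquad u_j=-G_{\tau_j}(D)U_jw_j\in H^1 .
\]
By \eqref{sum}, $V$ is bounded, rapidly decaying, and continuous off the $x_1$-axis. It is one-sided, so $\sigma(\cA)\subset i\R$ by Lemma~\ref{oneside}. On the other hand, $\|u_j-w_j\|\to0$, and by \eqref{peak}
\[
(\cH-\tau_j-ia)u_j=(V-U_j)w_j+V(u_j-w_j)\to0 .
\]
Since $\|u_j\|$ has a positive limit, $a\in S(\cH)$. By Lemma~\ref{circle}, $\omega(\cA)\ge a>0$.
\end{proof}

\section{Systems of nonlinear Schr\"odinger and Dirac equations}\label{S5}

The operator \eqref{NLS} equals $-i\cH$ with
\begin{equation}\label{JT}
\cH=J(T+Q),\quad J=\begin{bmatrix}0&-i\\ i&0\end{bmatrix},\quad T=-\Delta,\quad Q=\diag(Q_2,Q_1)-\beta .
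\end{equation}
Thus $P(\xi)=|\xi|^2J$, $V=JQ$ and $E_\pm=\ker(J\mp1)$. For $e\in E_\pm$ the number $\langle Ve,e\rangle=\pm\langle Qe,e\rangle$ is real, so $d_V=0$.

\begin{proof}[Proof of Theorem~\ref{nodecay}]
Theorem~\ref{rough}(a) gives \eqref{SMoff}. To treat $\T$, we show that
\begin{equation}\label{first}
\|(\cH-z)^{-1}\|\le2/|\im z|\qquad\text{if }|\re z|\ge4M,\quad0<|\im z|\le M .
\end{equation}
Let $\|u\|=1$ and $f=(\cH-z)u$, and let $u_\pm$ be the components of $u$ in $E_\pm$. We claim that $\|f\|\ge|\im z|/2$. We may assume $\|f\|\le M$. If $\re z\ge4M$, then
\[
4M\|u_-\|\le\|(T+z)u_-\|=\|f_-+(Qu)_-\|\le2M .
\]
So $(u,Ju)=1-2\|u_-\|^2\ge1/2$. If $\re z\le-4M$, the same argument for $u_+$ gives $(u,Ju)\le-1/2$. Since $T+Q$ is self-adjoint,
\[
\im(f,Ju)=-\im z\,(u,Ju),
\]
and the claim follows. It also holds for $\cH^*=J\cH J$. This proves \eqref{first}.

Suppose that $\tau_0$ is real and that $e^{-it\tau_0}$ is not in the closure of $e^{t\sigma(\cA)}$. Then for some $\delta\in(0,M]$, all closed discs of radius $\delta$ about the points $\tau_k=\tau_0+2\pi k/t$ lie in the resolvent set of $\cH$. On the boundary of such a disc,
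\[
|(z-\tau_k)^2-\delta^2|=2\delta|\im z| .
\]
If $|\tau_k|\ge5M$, then \eqref{first} bounds the analytic function $((z-\tau_k)^2-\delta^2)(\cH-z)^{-1}$ by $4\delta$ on that boundary. The maximum principle gives $\|(\cH-\tau_k)^{-1}\|\le4/\delta$. By Theorem~\ref{GP}, $e^{-it\tau_0}\notin\sigma(e^{t\cA})$. The reverse inclusion holds because $\sigma(e^{t\cA})$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifolds}]
Theorem~\ref{rough} applies, and its last statement gives the existence of $a$ and $b$. Let $\Pi^\pm$ be the finite rank Riesz projections of $\cA$ for $\pm\re\lambda>b$, and let $\Pi^0=1-\Pi^+-\Pi^-$. They preserve real functions. The part of $\cA$ in the range of $\Pi^0$ has no spectrum in $|\re\lambda|\ge a$. By the proof of Theorem~\ref{rough} and Lemma~\ref{circle}, its resolvent is bounded on each vertical line in that region. Theorem~\ref{GP} and the spectral radius formula give the first of the estimates
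\begin{equation}\label{trich}
\|e^{t\cA}\Pi^0\|\le Ce^{a|t|}\quad(t\in\R),\qquad
\|e^{\mp t\cA}\Pi^\pm\|\le Ce^{-bt}\quad(t\ge0).
\end{equation}
The second is finite-dimensional.

All derivatives of $V$ are bounded, so $V$ acts boundedly on every Sobolev space. For $|\im z|$ large, $(\cH-z)^{-k}$ is therefore an isomorphism from $L^2$ onto $H^{km}$. It commutes with the group and the projections. So \eqref{trich} holds in each $H^{km}$, and by interpolation in $H^p$. Let $X^\pm$ and $X^0$ be the ranges of the projections in the real space $H^p$.

The rest is the standard Lyapunov--Perron construction; see also \cite{BJ} for invariant manifolds of semilinear equations. The difference $v=u-u_*$ solves $v_t=\cA v+\cN(v)$, where
\[
\cN(v)=F(x,u_*+v)-F(x,u_*)-F_u(x,u_*)v .
\]
Since $p>n/2$, the product and composition estimates in $H^p$ show that $\cN$ has Lipschitz constant $O(\varepsilon)$ on the ball of radius $\varepsilon$. Compose $\cN$ with the radial retraction onto this ball, so that the bound becomes global.

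Fix $\nu\in(a,b)$. By \eqref{trich}, the solutions with $\sup_{t\in\R}e^{-\nu|t|}\|v(t)\|_{H^p}<\infty$ and $\Pi^0v(0)=y$ are exactly the solutions, in this weighted space, of
\begin{align*}
v(t)={}&e^{t\cA}y+\int_0^te^{(t-r)\cA}\Pi^0\cN(v(r))\,dr\\
&+\int_{-\infty}^te^{(t-r)\cA}\Pi^-\cN(v(r))\,dr-\int_t^\infty e^{(t-r)\cA}\Pi^+\cN(v(r))\,dr .
\end{align*}
Likewise, the solutions on $t\le0$ with $\sup_{t\le0}e^{-\nu t}\|v(t)\|_{H^p}<\infty$ and $\Pi^+v(0)=y$ are those of
\[
v(t)=e^{t\cA}y+\int_0^te^{(t-r)\cA}\Pi^+\cN(v(r))\,dr+\int_{-\infty}^te^{(t-r)\cA}(1-\Pi^+)\cN(v(r))\,dr .
\]
For small $\varepsilon$, both right sides are contractions in the respective weighted norms. Their fixed points are Lipschitz in $y$, and the values $v(0)$ form Lipschitz graphs over $X^0$ and $X^+$. The graphs are invariant, because the growth conditions are invariant under time translation. As $y\to0$, we have $\cN(v(r))=o(\|y\|_{H^p})$ for each $r$. Dominated convergence then gives $v(0)-y=o(\|y\|_{H^p})$, which is tangency. Time reversal gives the graph over $X^-$. Inside the ball of radius $\varepsilon$ the equation is unchanged, and the remaining assertions follow.
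\end{proof}

We close with examples. Consider a complex system
\[
i\psi_t=h(D)\psi+G(x,\psi),
\]
written in a frame in which the standing wave is steady. The variables $\sqrt2(\re\psi,\im\psi)$ and $(\psi,\bar\psi)$ differ by a constant unitary matrix. In the latter variables the symbol is
\[
P(\xi)=\diag\big(h(\xi),-\overline{h(-\xi)}\big).
\]
It satisfies (H1) and (H2) whenever $h$ does, with the same order.

For coupled Schr\"odinger equations, $h=\diag(\delta_j|\xi|^2+\beta_j)$ with real $\beta_j$ and nonzero real $\delta_j$. Theorems~\ref{main}, \ref{rough} and~\ref{manifolds} allow the $\delta_j$ to have different signs, and they allow localized gain and loss in $G$. The second harmonic generation system of \cite{GJLS} is a special case.

For the nonlinear Dirac equation, $h=\sum_j\alpha_j\xi_j+\alpha_0-\beta$, where $\alpha_0,\dots,\alpha_n$ are anticommuting Hermitian involutions. Here $m=1$. So \eqref{SM} and Theorem~\ref{manifolds} hold at every solitary wave satisfying (H4) and (H5), in every dimension, although the energy has infinite Morse index. The same is true for $h=|\xi|-\beta$ and $h=(1+|\xi|^2)^{1/2}-\beta$.

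Finally, let $h=|\xi|^m-\beta$ be scalar with $m<1$, and let the linearized potential $V=[V_{jk}]$ be continuous and vanish at infinity. As $|\xi|\to\infty$, the eigenvalues of $P(\xi)+V(x)$ are $h+V_{11}+o(1)$ and $-h+V_{22}+o(1)$, uniformly in $x$. By Theorem~\ref{main}, property \eqref{SM} holds exactly when $V_{11}$ and $V_{22}$ are real. It thus holds for the conservative fractional Schr\"odinger equation, and fails once the linearization contains any localized gain or loss.

\end{document}
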